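\documentclass{article}
\usepackage[letterpaper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of upper bounds on even-cycle creating Hamilton paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n(G)$ be the largest size of a family of Hamilton paths in $K_n$ in which
every two members together contain a copy of $G$. We prove that
$H_n(C_{2k})\le (12k)^n\,n^{(1-\frac1k)n}$ for all $k\ge2$, and that
$H_n(K_{2,4})\le H_n(K_{2,3})\le 12^n$. These inequalities imply the upper bounds
of Byrne and Tait for all of these graphs, and are stronger except for $C_6$ and
$C_{10}$, where the exponents agree. The proof is self-contained and uses only the
pigeonhole principle and a determinant.
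\end{abstract}

\section{Introduction}

Two Hamilton paths in $K_n$ are \textit{$G$-creating} if $G$ is a subgraph of their
union, and $H_n(G)$ denotes the largest size of a pairwise $G$-creating family. A
Hamilton path is an ordering of $[n]$ up to reversal, so this is one of many
extremal problems about permutations with a condition on each pair. It was
introduced by K\"orner, Messuti, and Simonyi \cite{KMS}. Kov\'acs and Solt\'esz
\cite{KS} determined $H_n(C_3)$, which is exponential in $n$.

For even cycles the growth is faster. Cohen, Fachini, and K\"orner \cite{CFK} gave
the first bounds for $C_4$, and Solt\'esz \cite{S} extended their arguments to
$C_{2k}$, showing in particular that $H_n(C_{2k})\ge n^{\frac1k n-o(n)}$. Harcos
and Solt\'esz \cite{HS} then proved that $H_n(C_4)=n^{\frac12n+o(n)}$ and that
$H_n(C_{2k})\le n^{(1-\frac1{3k})n+o(n)}$. Byrne and Tait developed their method
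further and obtained the following.

\begin{theorem}[Byrne and Tait {\cite[Theorems 2--4]{BT}}]\label{BT}
The following bounds hold.
\begin{itemize}
\item[(a)] $H_n(C_6)\le n^{\frac23n+o(n)}$, $H_n(C_8)\le n^{\frac45n+o(n)}$, and
$H_n(C_{10})\le n^{\frac45n+o(n)}$.
\item[(b)] $H_n(C_{2k})\le n^{(1-\frac2{3k})n+o(n)}$ for each fixed $k\ge2$.
\item[(c)] $H_n(K_{2,3})\le n^{\frac12n}2^{-\frac n2+o(n)}$ and
$H_n(K_{2,4})\le n^{\frac12n}3^{-\frac n2+o(n)}$.
\end{itemize}
\end{theorem}

Their proof counts Hamilton cycles in dense $G$-free graphs. It requires
generalized polygons, Ramanujan graphs, and F\"uredi's graphs, together with their
eigenvalues and results on the distribution of primes. The count itself extends a
theorem of Krivelevich \cite{K}, and rests on permanent inequalities and P\'osa
rotations. We give a proof of Theorem~\ref{BT} that needs none of these
ingredients, by way of two stronger statements.

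\begin{theorem}\label{cycles}
For all $k\ge2$ and all $n$,
$$H_n(C_{2k})\le(12k)^n\,n^{\left(1-\frac1k\right)n}.$$
\end{theorem}

\begin{theorem}\label{bipartite}
For all $n$,
$$H_n(K_{2,4})\le H_n(K_{2,3})\le12^n.$$
\end{theorem}

For fixed $k$ we have $(12k)^n=n^{o(n)}$. Thus Theorem~\ref{cycles} gives the
exponents $\frac23,\frac34,\frac45$ for $k=3,4,5$, which proves
Theorem~\ref{BT}(a). It proves (b) because $1-\frac1k<1-\frac2{3k}$.
Theorem~\ref{bipartite} proves (c), since $12^n\le n^{\frac12n}3^{-\frac n2}$ for
$n\ge432$.

The argument has two steps. We first sort the paths into classes, in such a way
that a copy of $G$ created within a class forces a $k$-cycle in the quotient of two
associated permutations. We then use a determinant to show that each class has at
most $4^n$ members.

For even cycles, the first step is the reduction to perfect matchings found by
Cohen, Fachini, and K\"orner \cite{CFK} for $k=2$ and by Solt\'esz
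\cite[Lemma 3.2]{S} in general. We give a short proof of it in terms of colorings.
The $3$-coloring that we use for $K_{2,3}$ was applied to $K_{2,4}$ in
\cite[Section 5]{HS}.

The closest precedent for the second step is a recent theorem of Lindzey \cite{L}:
if $\sigma\tau^{-1}$ has a cycle of even length for all distinct
$\sigma,\tau\in\mathcal F\subseteq S_n$, then $|\mathcal F|\le2^{n-1}$. This settled
K\"orner's conjecture on reversing permutations. Combined with the reductions in
\cite{S} and \cite{HS}, it already yields the exponent $1-\frac1k$ for even $k$ and
an exponential bound on $H_n(K_{2,4})$. It does not apply to odd $k$, and so does
not reach $C_6$ or $C_{10}$. Lindzey applies the Delsarte--Hoffman bound to the sum
of the hook characters of $S_n$. The value of this sum at a permutation matrix $A$
is $\frac12\det(A+I)$. We work instead with $\det(A-\omega I)$ for a $k$th root of
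unity $\omega$, and replace the eigenvalue bound by a dimension count. This handles
every $k$ and removes the character theory. The dimension count is of a standard
kind (see \cite{BF}), and Lemma~\ref{determinant} below can also be deduced from
Lov\'asz's two families theorem for subspaces \cite{Lo}. None of these results is
assumed in our proofs.

Section~\ref{tools} contains two lemmas. We deduce Theorems~\ref{cycles}
and~\ref{bipartite} from them in Section~\ref{proofs}, and end with some remarks in
Section~\ref{remarks}.

\section{Tools}\label{tools}

\subsection{Permutations}

\begin{lemma}\label{determinant}
Let $k\ge2$ and $\mathcal F\subseteq S_n$. If $\tau^{-1}\sigma$ has a cycle of
length $k$ for all distinct $\sigma,\tau\in\mathcal F$, then
$|\mathcal F|\le\binom{2n}{n}\le4^n$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive $k$th root of unity, and let $A_\sigma$ be the
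permutation matrix with $A_\sigma e_x=e_{\sigma(x)}$. For $\tau\in\mathcal F$,
define a function of a complex $n\times n$ matrix $X$ by
$$f_\tau(X)=\det(X-\omega A_\tau).$$
Then $f_\tau(A_\sigma)=\pm\det(A_{\tau^{-1}\sigma}-\omega I)$. If $\sigma=\tau$,
this is $\pm(1-\omega)^n\ne0$. If $\sigma\in\mathcal F\setminus\{\tau\}$, then
$\tau^{-1}\sigma$ has a cycle $(x_1\,\cdots\,x_k)$, and
$\sum_{j=1}^k\omega^{-j}e_{x_j}$ is an eigenvector of $A_{\tau^{-1}\sigma}$ with
eigenvalue $\omega$. So in this case $f_\tau(A_\sigma)=0$. It follows that the
functions $f_\tau$ are linearly independent.

By multilinearity in the columns and Laplace expansion, any $n\times n$ matrix $B$
satisfies
$$\det(X+B)=\sum_{\substack{S,T\subseteq[n]\\|S|=|T|}}
\pm\det(X_{S,T})\det(B_{[n]\setminus S,\,[n]\setminus T}),$$
where an empty determinant equals $1$. Hence every $f_\tau$ lies in the span of the
minors $\det(X_{S,T})$, and there are $\sum_j\binom nj^2=\binom{2n}n$ of these.
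\end{proof}

\subsection{Colorings}

Give each Hamilton path $P$ in $K_n$ a direction once and for all, and write
$P=v_0v_1\cdots v_{n-1}$. Let $\sigma_P\in S_n$ be the cyclic permutation
$(v_0\,v_1\,\cdots\,v_{n-1})$. For $r\ge3$, the \textit{$r$-coloring} of $P$ is the
map $c:[n]\to\mathbb Z_r$ given by $c(v_i)=i \bmod r$. Adjacent vertices of $P$
have consecutive colors. Since $1\ne-1$ in $\mathbb Z_r$, we also have the
following.
\begin{itemize}
\item[(i)] No vertex has two neighbors of the same color in $P$.
\item[(ii)] If $xy\in E(P)$ and $c(y)=c(x)+1$, then $y=\sigma_P(x)$.
\end{itemize}

\begin{lemma}\label{twocolors}
Let $k\ge2$ and $r\ge3$, and let $\mathcal P$ be a family of Hamilton paths in
$K_n$ with a common $r$-coloring. If the union of any two of them contains a
$C_{2k}$ whose vertices use only two colors, then $|\mathcal P|\le4^n$.
\end{lemma}

\begin{proof}
Take distinct $P,Q\in\mathcal P$ and such a cycle in $P\cup Q$. We may write it as
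$x_1y_1x_2y_2\cdots x_ky_k$, where every $x_j$ has some color $a$ and every $y_j$
has color $a+1$. By (i), its edges alternate between $P$ and $Q$. Reversing the
cycle if necessary, we have $x_jy_j\in E(P)$ and $y_jx_{j+1}\in E(Q)$ for all $j$
modulo $k$. Now (ii) gives $\sigma_P(x_j)=y_j=\sigma_Q(x_{j+1})$, so
$(x_1\,\cdots\,x_k)$ is a cycle of $\sigma_Q^{-1}\sigma_P$. In particular
$\sigma_P\ne\sigma_Q$. Apply Lemma~\ref{determinant} to
$\{\sigma_P:P\in\mathcal P\}$.
\end{proof}

\section{$G$-creating Hamilton paths}\label{proofs}

\subsection{Even cycles}

\begin{proof}[Proof of Theorem~\ref{cycles}]
Define the \textit{type} of a Hamilton path $P$ to be its $3k$-coloring $c$
together with the values $\sigma_P(x)$ at all vertices $x$ with
$c(x)\not\equiv0\pmod k$. There are $n-\lceil n/k\rceil$ such vertices, so the
number of types is at most $(3k)^n\,n^{(1-\frac1k)n}$. We show that if $P$ and $Q$
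have the same type, then every $2k$-cycle $C$ in $P\cup Q$ uses only two colors. By
Lemma~\ref{twocolors}, a pairwise $C_{2k}$-creating family then has at most $4^n$
paths of each type, and the theorem follows.

The cycle $C$ uses at most $2k$ of the $3k$ colors, and adjacent vertices have
consecutive colors. So its colors form an interval $a,a+1,\ldots,a+h$ in
$\mathbb Z_{3k}$ with $h\ge1$, and the colors $a-1$ and $a+h+1$ do not occur. Choose
vertices $u,w$ of $C$ with $c(u)=a$ and $c(w)=a+h$. Each of the two paths from $u$
to $w$ along $C$ passes through all the colors of the interval, so $h\le k$.

Both neighbors of $u$ on $C$ have color $a+1$. By (i) and (ii) they are
$\sigma_P(u)$ and $\sigma_Q(u)$, and hence $\sigma_P(u)\ne\sigma_Q(u)$. As $P$ and
$Q$ have the same type, this forces $a\equiv0\pmod k$.

Similarly, both neighbors of $w$ on $C$ have color $a+h-1$, and they are
$x=\sigma_P^{-1}(w)$ and $\sigma_Q^{-1}(w)$. These are distinct, so
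$\sigma_Q(x)\ne w=\sigma_P(x)$. This forces $a+h-1\equiv0\pmod k$.

Therefore $h\equiv1\pmod k$. Since $1\le h\le k$, we conclude that $h=1$.
\end{proof}

\subsection{$K_{2,3}$ and $K_{2,4}$}

\begin{proof}[Proof of Theorem~\ref{bipartite}]
The first inequality holds because $K_{2,3}\subseteq K_{2,4}$. For the second, let
$P$ and $Q$ have the same $3$-coloring, and suppose that two vertices $u,v$ have
three common neighbors in $P\cup Q$. By (i), these three vertices do not all have
the same color. None of them has the color of $u$ or of $v$, so they use exactly
two colors, and both $u$ and $v$ have the third. Two of the three common neighbors
share a color, and together with $u$ and $v$ they form a $C_4$ using only two
colors.

By Lemma~\ref{twocolors} with $k=2$ and $r=3$, a pairwise $K_{2,3}$-creating family
therefore has at most $4^n$ paths with any given $3$-coloring. There are at most
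$3^n$ colorings.
\end{proof}

\section{Concluding remarks}\label{remarks}

The exponent in Theorem~\ref{cycles} is the best that the method of \cite{HS,BT}
could give. That method bounds $H_n(C_{2k})$ by $n!/2$ divided by the number of
Hamilton paths in a $C_{2k}$-free graph. Such a graph has average degree
$O(n^{1/k})$ by the Bondy--Simonovits theorem \cite{BS}. Bounding the number of its
Hamilton paths by $n$ times the product of its degrees, we see that there are at
most $n^{\frac1kn+o(n)}$ of them. In particular, the improvements that Byrne and
Tait derive from Ustimenko's eigenvalue conjecture hold unconditionally. Their
theorems counting Hamilton cycles in pseudorandom graphs are of independent
interest; our argument bypasses these theorems and does not reprove them.

Together with the exponential lower bounds in \cite{HS,BT},
Theorem~\ref{bipartite} shows that $H_n(K_{2,3})$ and $H_n(K_{2,4})$ are both
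$2^{\Theta(n)}$. We have not tried to optimize the exponential factors. For even
$k$, Lindzey's theorem improves the $4^n$ in Lemma~\ref{determinant} to $2^{n-1}$,
and for $C_4$ the bound of \cite{HS} is smaller than ours by an exponential factor.

For $k\ge3$, the bounds
$$n^{\frac1kn-o(n)}\le H_n(C_{2k})\le n^{\left(1-\frac1k\right)n+o(n)}$$
remain far apart. In our proof the whole superexponential factor comes from the
number of types, so an improvement along these lines would have to treat paths of
different types together.

\end{document}
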